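\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\half}{\lfloor m/2\rfloor}
\newcommand{\pn}{\medskip\par\noindent}

\title{On ballot paths and Conway polynomials of two-bridge links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We write the Conway polynomial of a two-bridge link as a sum of Fibonacci polynomials indexed by ballot paths, each path being weighted by its peaks. The theorem of Koseleff and Pecker on the Fibonacci coefficients can be read off this formula, and with it the alternating theorem of Murasugi and the trapezoidal theorem of Hartley for these links. The formula also gives the exact length of the top of the trapezoid, and hence Chen's signature bound. We add short proofs of the sharp coefficient bounds and of the congruence modulo 2.
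\pn
{\bf MSC2020}: 57K10, 57K14, 05A19
\pn
{\bf Keywords}: two-bridge link, Conway polynomial, Alexander polynomial, continuant, ballot path
\end{abstract}

\tableofcontents

\section{Introduction}
In this paper, we expand the Conway polynomial of a two-bridge link over lattice paths. Our aim is a simpler proof of the theorem of Koseleff and Pecker \cite[Theorem 4.6]{KP} on its coordinates in the basis of Fibonacci polynomials
$$f_0=0,\quad f_1=1,\quad f_{n+1}=zf_n+f_{n-1}.$$
We also reprove the three other theorems announced in the introduction of \cite{KP}. For all four, the only topological input is the classical description of the Conway polynomial as a continuant (Theorem \ref{input}).
\pn
Section 2 contains the path formula (Proposition \ref{paths}). Expanding orthogonal polynomials by means of paths is an idea of Viennot \cite{Vi}. Sign results for such expansions go back to Askey \cite{As}, and de M\'edicis and Stanton \cite{MS} derived positivity theorems of Askey and Szwarc from paths whose weights are differences of recurrence coefficients. Our formula is of their type. What we contribute is its application to links, and we prove it from scratch in a few lines.
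\pn
In section 3, we deduce the main theorem.
\pn
{\bf Theorem \ref{main}.}
{\em Write the Conway polynomial of a two-bridge link, of degree $m$ and leading coefficient $c_m$, as
$$\nabla=c_m\sum_{i=0}^{\half}(-1)^i\alpha_i f_{m+1-2i},\qquad \alpha_0=1.$$
Then every $\alpha_i$ is nonnegative, and if one of them vanishes, so do all the following ones.}
\pn
The proof in \cite{KP} is an induction with a strengthened hypothesis, which carries comparisons between the coefficients of two consecutive continuants together with the vanishing statement. Here no auxiliary inequality is needed. The number $\alpha_i$ is the total weight of the ballot paths with $i$ down steps. The weights are visibly nonnegative, and turning the last down step upwards creates no peak. This is the whole argument. We then determine exactly which $\alpha_i$ vanish (Proposition \ref{support}), and recover the congruence modulo 2 (Theorem \ref{mod2}).
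\pn
In section 4, we turn to the coefficients of $\nabla=\sum_k c_{m-2k}z^{m-2k}$. After the binomial bound (Theorem \ref{binomial}), we prove the following refinement.
\pn
{\bf Theorem \ref{refined}.}
{\em Let $m\ge 2k\ge2$, and let $g$ be the largest prime factor of $c_m$, or $1$ if $|c_m|=1$. Then
$$|c_{m-2k}|\le\Bigl(\tbinom{m-k-1}{k}+\tfrac1g\bigl(\tbinom{m-k-1}{k-1}-1\bigr)\Bigr)|c_m|+1,$$
and this bound is attained.}
\pn
This is \cite[Theorem 4.4]{KP}, which improves on Nakanishi and Suketa \cite{NS}. The monotonicity of one polynomial replaces the inductive lemma on coprime monomials, the auxiliary recurrences and the separate case $k=1$ of \cite{KP}.
\pn
In section 5, we pass to the Alexander polynomial and obtain the theorems of Murasugi \cite{Mu} and Hartley \cite{Ha} for two-bridge links. Hartley's proof is an induction on extended diagrams. Banfield \cite{Ba} obtained the stronger property of log-concavity for two-bridge knots by means of Christoffel words. We end with the bound conjectured by Hirasawa and Murasugi \cite{HM}, which Chen \cite{Ch} proved for two-bridge links by refining Hartley's induction.

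\section{Continuants and ballot paths}
Fix $m\ge1$ and nonzero integers $b_1,\ldots,b_m$. Their continuants are the polynomials
\begin{equation}\label{cont}
E_{-1}=0,\quad E_0=1,\quad E_n=b_nzE_{n-1}+E_{n-2}.
\end{equation}
Put $w_j=1/(b_jb_{j+1})$, so that $-1\le w_j\le1$. The monic polynomials $P_n=E_n/(b_1\cdots b_n)$ satisfy
\begin{equation}\label{rec}
P_0=1,\quad P_1=z,\quad P_{n+1}=zP_n+w_nP_{n-1}.
\end{equation}

A {\em ballot path}, or simply a path, is a word $\gamma$ in the letters $U$ (up) and $D$ (down) in which no prefix has more $D$'s than $U$'s. Let $d(\gamma)$ be its number of $D$'s. If $\gamma$ has length $n$, it ends at height $h(\gamma)=n-2d(\gamma)\ge0$. We call $j$ a {\em peak} of $\gamma$ if the letters in positions $j$ and $j+1$ are $U$ and $D$, in this order. The {\em weight} of $\gamma$ is
$$W(\gamma)=\prod_{j\text{ peak of }\gamma}(1-w_j).$$

\begin{proposition}\label{paths}
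For $0\le n\le m$,
$$P_n=\sum_{\gamma\text{ of length }n}W(\gamma)\,(-1)^{d(\gamma)}f_{h(\gamma)+1}.$$
\end{proposition}

\begin{proof}
Call the sum $S_n$, and put $T(\gamma)=(-1)^{d(\gamma)}f_{h(\gamma)+1}$. We have $S_0=1$ and $S_1=z$. Since $zf_{h+1}=f_{h+2}-f_h$ and $f_0=0$, the product $zT(\gamma)$ is the sum of $T$ over the paths that extend $\gamma$ by one letter. Adding a letter changes the weight only when it creates a peak, that is, for the paths $\delta UD$ with $\delta$ of length $n-1$. Hence
$$S_{n+1}-zS_n=\sum_\delta\bigl(W(\delta UD)-W(\delta U)\bigr)T(\delta UD)
=\sum_\delta\bigl(-w_nW(\delta)\bigr)\bigl(-T(\delta)\bigr)=w_nS_{n-1},$$
which is the recurrence (\ref{rec}).
\end{proof}

For section 4 only, we need the expansion in powers of $z$, which is due to Euler (see \cite[\S6.7]{GKP}). A {\em $k$-matching} is a set of $k$ disjoint pairs $\{j,j+1\}$ in $\{1,\ldots,m\}$.

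\begin{lemma}[Euler's rule]\label{euler}
The coefficient of $z^{m-2k}$ in $P_m$ is the sum of $\prod_{\{j,j+1\}\in M}w_j$ over all $k$-matchings $M$. There are $\binom{m-k}{k}$ of them.
\end{lemma}

\begin{proof}
The two terms of (\ref{rec}) correspond to leaving the last index uncovered and to pairing it with its predecessor. A $k$-matching amounts to an arrangement in a row of $k$ pairs and $m-2k$ single indices, whence the count.
\end{proof}

\section{Conway polynomials in the Fibonacci basis}
We use the following classical result, in which $C(\cdots)$ denotes Conway's normal form. As usual, the trivial links are not counted as two-bridge links.

\begin{theorem}[{\cite[p.~26]{Ka}, \cite[Theorem 8.7.4]{Cr}}]\label{input}
Every oriented two-bridge link has a form $C(2b_1,-2b_2,\ldots,(-1)^{m-1}2b_m)$ with nonzero integers $b_j$, oriented as the boundary of the corresponding plumbing of $m$ twisted annuli. Its Conway polynomial $\nabla$ is the continuant $E_m$.
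\end{theorem}

From now on we consider the link given by $b_1,\ldots,b_m$. Thus $\nabla=c_mP_m$, where $c_m=b_1\cdots b_m$.

\begin{theorem}[{\cite[Theorem 4.6]{KP}}]\label{main}
Write $\nabla=c_m\sum_{i=0}^{\half}(-1)^i\alpha_i f_{m+1-2i}$, so that $\alpha_0=1$. Then
\begin{enumerate}
\item $\alpha_i\ge0$ for all $i$;
\item if $\alpha_i=0$, then $\alpha_j=0$ for all $j\ge i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{paths}, $\alpha_i$ is the total weight of the paths of length $m$ with $i$ letters $D$. Every factor $1-w_j$ is nonnegative, which gives 1.

If $\alpha_{i+1}>0$, take a path of positive weight with $i+1$ letters $D$, and change its last $D$ into $U$. The result is a path with no new peak, so its weight is positive. Hence $\alpha_i>0$, which gives 2.
\end{proof}

\begin{example}
Let $m=4$ and $e_j=1-w_j$. The paths $UDUU$, $UUDU$, $UUUD$ give $\alpha_1=e_1+e_2+e_3$, and the paths $UUDD$, $UDUD$ give $\alpha_2=e_2+e_1e_3$. For $(b_j)=(1,2,1,1)$ we find $\nabla=2(f_5-f_3+\frac12f_1)=2z^4+4z^2+1$.
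\end{example}

The paths also show where the vanishing begins. Cut the sequence $b_1,\ldots,b_m$ after $b_j$ whenever $b_jb_{j+1}\ne1$. Each resulting {\em block} is a run of $1$'s, a run of $-1$'s, or a single entry. A path has positive weight exactly when all its peaks are at cuts.

\begin{proposition}\label{support}
Let $\ell$ be the length of the block containing the position $\lceil m/2\rceil$, and let $r=\min(m-\ell,\half)$. Then $\alpha_i>0$ if and only if $i\le r$.
\end{proposition}

\begin{proof}
Let there be $p$ positions before this block and $q$ after it. Then $p+q=m-\ell$ and $p,q\le\half$.

A path of positive weight reads $D^aU^{\ell-a}$ on the block, for some $a$. Its first $p+a$ letters include at most $p$ letters $U$, hence at most $p$ letters $D$. At most $q$ other letters are $D$. So $\alpha_i>0$ implies $i\le p+q$, and therefore $i\le r$.

Conversely, put $a=r-q$. From $q\le r\le p+q$ and $r\le m-p=\ell+q$ we get $0\le a\le\min(p,\ell)$. As $2r\le m$, the word $U^pD^aU^{\ell-a}D^q$ is a path. It has $r$ letters $D$, and its only possible peaks are the cuts $p$ and $p+\ell$. Hence $\alpha_r>0$, and Theorem \ref{main} concludes the proof.
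\end{proof}

The next proof is the argument of \cite{KP}, condensed into one matrix relation. We extend $f_d$ to all integers $d$ by its recurrence, so that $f_{-d}=\pm f_d$.

\begin{theorem}[{\cite[Theorem 3.3]{KP}}]\label{mod2}
We have $\nabla\equiv f_d\pmod 2$ for some $d\ge0$.
\end{theorem}

\begin{proof}
By (\ref{cont}), $\nabla$ is an entry of a product of matrices
$\left(\begin{smallmatrix}b_jz&1\\1&0\end{smallmatrix}\right)$.
Modulo 2, each factor is $A=\left(\begin{smallmatrix}z&1\\1&0\end{smallmatrix}\right)$ or $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and we have $J^2=I$ and $JAJ\equiv A^{-1}$. So the product is congruent to $A^n$ or $A^nJ$ for some integer $n$. The entries of these matrices are $f_{n+1}$, $f_n$ and $f_{n-1}$.
\end{proof}

\section{Bounds for the Conway coefficients}
In this section, $c_{m-2k}$ denotes the coefficient of $z^{m-2k}$ in $\nabla$.

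\begin{theorem}[{\cite[Theorem 4.1]{KP}}]\label{binomial}
For $0\le k\le\half$, we have $|c_{m-2k}|\le\binom{m-k}{k}|c_m|$. Equality for one $k$ with $0<k<\half$ forces equality for all $k$, and then the link is $C(2,-2,\ldots,(-1)^{m-1}2)$, $C(2,2,\ldots,2)$, or the mirror image of one of them.
\end{theorem}

\begin{proof}
The inequality follows from Lemma \ref{euler} and $|w_j|\le1$. In case of equality, the terms of Euler's rule are all $1$ or all $-1$. Let $1\le j\le m-2$. The indices outside $\{j,j+1,j+2\}$ form at most two intervals, of total size $m-3\ge2k-1$, so they contain a $(k-1)$-matching. Completing it with $\{j,j+1\}$ or with $\{j+1,j+2\}$ shows that $w_j=w_{j+1}=\pm1$. Thus $(b_j)$ is $\pm(1,1,1,\ldots)$ or $\pm(1,-1,1,\ldots)$. These are the stated links, and for them equality holds for every $k$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{KP}}]\label{refined}
Let $m\ge2k\ge2$, and let $g$ be any integer with $1\le g\le\max_j|b_j|$. Then
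$$|c_{m-2k}|\le\Bigl(\tbinom{m-k-1}{k}+\tfrac1g\bigl(\tbinom{m-k-1}{k-1}-1\bigr)\Bigr)|c_m|+1.$$
In particular, $g$ may be the largest prime factor of $c_m$, or $1$ if $|c_m|=1$. The links $C(2g,-2,2,\ldots,(-1)^{m-1}2)$ and $C(2g,2,\ldots,2)$ attain the bound.
\end{theorem}

\begin{proof}
For a $k$-matching $M$, let $x_M$ be the product of the variables $x_i$ over the indices covered by $M$, and put
$$F(x_1,\ldots,x_m)=\sum_Mx_M-x_1\cdots x_m.$$
On $[0,1]^m$, the polynomial $F$ is nondecreasing in each $x_i$. Indeed, some $M$ covers $i$, and for this $M$ we have $\partial x_M/\partial x_i\ge\partial(x_1\cdots x_m)/\partial x_i$.

Choose $j$ with $|b_j|\ge g$, and let $N$ be the number of $k$-matchings that miss $j$. By Lemma \ref{euler} and monotonicity, with $1/g$ in position $j$,
$$\frac{|c_{m-2k}|-1}{|c_m|}\le F\bigl(\tfrac1{|b_1|},\ldots,\tfrac1{|b_m|}\bigr)\le F\bigl(1,\ldots,\tfrac1g,\ldots,1\bigr)=N+\tfrac1g\Bigl(\tbinom{m-k}{k}-N-1\Bigr).$$
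Deleting $j$ turns these $N$ matchings into distinct $k$-matchings of $m-1$ indices, so $N\le\binom{m-k-1}{k}$, with equality if $j=1$. The right-hand side is nondecreasing in $N$, and Pascal's rule gives the bound.

For the two stated links, $(b_j)$ is $(g,1,1,\ldots)$ or $(g,-1,1,\ldots)$. All the $w_i$ then have the same sign, and with $j=1$ every step above is an equality.
\end{proof}

\section{Consequences for the Alexander polynomial}
The Alexander polynomial of the link is $\Delta(t)=\nabla(t^{1/2}-t^{-1/2})$.

\begin{theorem}[Murasugi \cite{Mu}, Hartley \cite{Ha}]\label{trap}
We have $\Delta(t)=c_m\sum_{k=0}^m(-1)^ka_kt^{m/2-k}$, where $a_k=a_{m-k}$ and
$$0<a_0<\cdots<a_r=\cdots=a_{m-r}>\cdots>a_m.$$
Here $r$ is the integer of Proposition \ref{support}.
\end{theorem}

\begin{proof}
For $z=t^{1/2}-t^{-1/2}$, the roots of $X^2=zX+1$ are $t^{1/2}$ and $-t^{-1/2}$. Hence $f_{h+1}(z)=\sum_{s=0}^h(-1)^st^{h/2-s}$. Substituting this in the expansion of Theorem \ref{main} gives
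$$a_k=\alpha_0+\alpha_1+\cdots+\alpha_{\min(k,m-k)}.$$
The numbers $\alpha_0,\ldots,\alpha_r$ are positive and the others are zero.
\end{proof}

The top of the trapezoid therefore has exactly $m-2r+1$ terms.

\begin{corollary}[Chen \cite{Ch}]
For a two-bridge link of signature $\sigma$, at most $|\sigma|+1$ coefficients of $\Delta$ have the maximal absolute value.
\end{corollary}

\begin{proof}
Up to sign, the plumbing of Theorem \ref{input} has the standard Seifert matrix $V$ with $b_1,\ldots,b_m$ on the diagonal, $1$'s just above it, and $0$'s elsewhere. The pivots of $V+V^T$ are $p_1=2b_1$ and $p_{j+1}=2b_{j+1}-1/p_j$. By induction, $|p_j|>1$ and $p_j$ has the sign of $b_j$. So $|\sigma|=|\sum_j\operatorname{sign}b_j|$, which has the parity of $m$. The sign is constant on a block, so $|\sigma|\ge2\ell-m$. Consequently $|\sigma|\ge\max(2\ell-m,\ m-2\half)=m-2r$.
\end{proof}

\begin{remark}
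Koseleff and Pecker conjecture that the sequence $(\alpha_i)$ is itself unimodal \cite[Conjecture 6.1]{KP}. Proposition \ref{paths} turns this into a question about weighted ballot paths, which we do not settle here.
\end{remark}

\begin{thebibliography}{GKP}
\bibitem[As]{As} R. Askey, {\em Orthogonal expansions with positive coefficients II}, SIAM J. Math. Anal. 2 (1971), 340--346.
\bibitem[Ba]{Ba} I. M. Banfield, {\em Christoffel words and the strong Fox conjecture for two-bridge knots}, arXiv:2212.04561.
\bibitem[Ch]{Ch} W. Chen, {\em On the Alexander polynomial and the signature invariant of two-bridge knots}, arXiv:1712.04993.
\bibitem[Cr]{Cr} P. R. Cromwell, {\em Knots and Links}, Cambridge University Press, 2004.
\bibitem[GKP]{GKP} R. L. Graham, D. E. Knuth, O. Patashnik, {\em Concrete Mathematics}, 2nd ed., Addison-Wesley, 1994.
\bibitem[Ha]{Ha} R. I. Hartley, {\em On two-bridged knot polynomials}, J. Austral. Math. Soc. Ser. A 28 (1979), 241--249.
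\bibitem[HM]{HM} M. Hirasawa, K. Murasugi, {\em Various stabilities of the Alexander polynomials of knots and links}, arXiv:1307.1578.
\bibitem[Ka]{Ka} A. Kawauchi, {\em A Survey of Knot Theory}, Birkh\"auser, 1996.
\bibitem[KP]{KP} P.-V. Koseleff, D. Pecker, {\em On Alexander-Conway polynomials of two-bridge links}, arXiv:1301.4937. See also their earlier preprint arXiv:1011.5992.
\bibitem[MS]{MS} A. de M\'edicis, D. Stanton, {\em Combinatorial orthogonal expansions}, Proc. Amer. Math. Soc. 124 (1996), 469--473.
\bibitem[Mu]{Mu} K. Murasugi, {\em On the Alexander polynomial of the alternating knot}, Osaka Math. J. 10 (1958), 181--189.
\bibitem[NS]{NS} Y. Nakanishi, M. Suketa, {\em Alexander polynomials of two-bridge knots}, J. Austral. Math. Soc. Ser. A 60 (1996), 334--342.
\bibitem[Vi]{Vi} G. Viennot, {\em Une th\'eorie combinatoire des polyn\^omes orthogonaux g\'en\'eraux}, lecture notes, UQAM, Montr\'eal, 1983.
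\end{thebibliography}
\end{document}
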